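# Interacting Hopf Algebras: the Cost of Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equations of interacting Hopf algebras prove every true equality between string diagrams for linear subspaces. We strengthen this completeness theorem by bounding the number of steps in a proof. Over any integral domain, equivalent diagrams of size $N$ and width $w$ are joined by $O(Nw)$ applications of the axioms. This count leaves out associativity and commutativity, which contribute at most a logarithmic factor.

In characteristic zero the bound is optimal for $w\le\sqrt N$, and optimal up to a factor $w^{o(1)}$ for $w\le N^{3/4}$. The lower bounds apply to every sound system of rules of bounded size. In terms of size alone, the worst case lies between $N^{9/5-o(1)}$ and $O(N^2)$. Any upper bound with exponent below $2$ would imply that the exponent of matrix multiplication exceeds $2$.

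## 1 Introduction

### 1.1 Background

Let $\mathsf{SV}_k$ be the PROP whose arrows $n\to m$ are the subspaces of $k^n\times k^m$, composed as relations. The main theorem of Zanasi's thesis [17, Chapter 3], obtained with Bonchi and Sobociński [4], is an isomorphism
$$\mathbb{IH}_R\cong\mathsf{SV}_k .$$
Here $R$ is a principal ideal domain, $k$ is its field of fractions, and $\mathbb{IH}_R$ is an equational theory of string diagrams. Two diagrams for the same subspace can therefore be rewritten into one another.

The theorem does not say how long the rewriting takes, and the thesis lists algorithmic questions about it as future work [17, Chapter 5]. Equality of subspaces is easy to decide by other means, so the length of a diagrammatic proof matters for the use of the calculus.

### 1.2 Content of the Paper

The *size* of a diagram counts its generators and ports. Its *width* is the number of parallel wires needed to draw it. The *cost* of a derivation counts all steps except associativity and commutativity of adding and copying. Let $D_R(N,w)$ be the least cost that suffices to join any two equivalent diagrams of size at most $N$ and width at most $w$. Precise definitions are in §2.

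**Main Theorem.** *Let $R$ be an integral domain with field of fractions $k$. Let $N\ge6$ and $1\le w\le N$.*

*(a) $\mathbb{IH}_R\cong\mathsf{SV}_k$, and $D_R(N,w)=O(Nw)$. If every step is counted, $O(Nw\log 2w)$ steps suffice. The constants are absolute.*

*Suppose moreover that $R$ has characteristic zero, and fix $\gamma>0$.*

*(b) $D_R(N,w)=\Theta(Nw)$ for $w\le\sqrt N$.*

*(c) $D_R(N,w)=\Omega(Nw^{1-\gamma})$ for $w\le N^{3/4}$, and $D_R(N,N)=\Omega(N^{9/5-\gamma})$.*

*(d) If the exponent $\omega$ of matrix multiplication over $\mathbb Q$ is $2$, then $D_R(N,w)=\Omega(Nw^{1-\gamma})$ for all $w\le N$.*

*The lower bounds remain valid if all sound equations up to any fixed size are added as axioms.*

Up to a constant, the range in (b) is the one in which a diagram has room for a general $w\times w$ matrix. The proof shows in particular that multiplying two $p\times p$ matrices by rewriting costs $\Theta(p^3)$. No choice of bounded local rules gives a Strassen-like saving.

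### 1.3 Plan of the Paper and Original Contributions

Section 2 fixes the calculus. Section 3 proves (a), without assuming the known completeness theorem. Section 4 proves (b)–(d).

| Contribution | Location |
|---|---|
| Completeness at cost $O(Nw)$ | Theorem 3.1 |
| Cheap rewriting to any basis adapted to a flag | Proposition 3.6 |
| A tensor that each sound local step changes by bounded rank | Proposition 4.4 |
| Lower bound for products of matrices | Proposition 4.7 |
| Lower bound when derived equations may be reused | Proposition 4.9 |

### 1.4 Related Work

Besides [4, 17], completeness was proved independently for fields by Baez and Erbele [2]. Normalisation procedures are known for $\mathbb{IH}$ [3] and for the related phase-free and Clifford ZX-calculi [10, 8]. These rest on elimination. One pivot may change on the order of $w^2$ entries, so the direct count for elimination is $O(Nw^2)$, or $O(N^3)$ in terms of size.

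For circuits made of functions, a size-times-width bound comes from evaluating one gate at a time; [18, Proposition 2.9] gives such a count for unitary Clifford circuits. Our upper bound covers arbitrary relations. Its flags are a version of the right-filtrations of Carlsson and de Silva [5].

Counting arguments give bounds of order $N\log N$ for local graph rewriting [13]. We know of no earlier lower bound with exponent above $1$ for $\mathbb{IH}$. The closest work in spirit is that of Hrubeš [9] and Li and Tzameret [11], who bound the number of axiom instances needed for polynomial identities.

Our invariant combines three known ideas: Tellegen's theorem and the resulting sensitivity formula for networks [7], Strassen's extraction of the second-order part of a computation [14], and flattenings of graph tensors, as in [6]. Part (c) also uses recent bounds for rectangular matrix multiplication [15, 1], which extend the bound $\omega\le9/4$ of [12].

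### 1.5 Prerequisites and Notation

We assume the basics of PROPs [17, Chapter 2]. We write $c;d$ for $c$ followed by $d$, and $\oplus$ for the monoidal product. The identity on one wire is $\mathrm{id}$, and $\mathrm{id}_0$ is the empty diagram. Standard basis vectors are written $\mathbf e_i$.

## 2 Diagrams and their Derivations

The generators are
$$\delta:1\to2,\quad \varepsilon:1\to0,\quad \mu:2\to1,\quad \eta:0\to1,\quad \langle a\rangle:1\to1\ \ (a\in R),$$
and their mirror images $g^\circ$. A *diagram* is an arrow of the free PROP on these generators. Thus it is an acyclic network of generators and wires, and crossings are not generators. It is *directed* if it contains no mirror image. We call $\langle a\rangle$ and $\langle a\rangle^\circ$ *scalars*.

The five generators stand for copying, discarding, addition, zero and multiplication by $a$. Their mirror images stand for the converse relations. A *solution* of a diagram assigns an element of $k$ to each wire, so that the relation of every generator holds. The boundary values of the solutions of $c:n\to m$ form the subspace $[\![c]\!]\subseteq k^n\times k^m$. If $[\![c]\!]=[\![d]\!]$, we call $c$ and $d$ *equivalent* and the equation $c=d$ *sound*.

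**Definition 2.1** ([4, 17]). The axioms of $\mathbb{IH}_R$ are the following equations and their mirror images.

- **(Bi)** $(\mu,\eta,\delta,\varepsilon)$ is a commutative and cocommutative bialgebra.
- **(Hom)** $\mu;\langle a\rangle=(\langle a\rangle\oplus\langle a\rangle);\mu$, $\ \eta;\langle a\rangle=\eta$, $\ \langle a\rangle;\delta=\delta;(\langle a\rangle\oplus\langle a\rangle)$, $\ \langle a\rangle;\varepsilon=\varepsilon$.
- **(Ring)** $\langle1\rangle=\mathrm{id}$, $\ \langle a\rangle;\langle a'\rangle=\langle aa'\rangle$, $\ \langle0\rangle=\varepsilon;\eta$, $\ \delta;(\langle a\rangle\oplus\langle a'\rangle);\mu=\langle a+a'\rangle$.
- **(Inv)** $\langle a\rangle;\langle a\rangle^\circ=\mathrm{id}=\langle a\rangle^\circ;\langle a\rangle$ for $a\ne0$.
- **(Frob)** The pairs $(\mu,\mu^\circ)$ and $(\delta^\circ,\delta)$ satisfy the Frobenius laws, and $\mu^\circ;\mu=\mathrm{id}=\delta;\delta^\circ$.
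- **(Cup)** $\eta;\mu^\circ=\varepsilon^\circ;\delta;(\mathrm{id}\oplus\langle-1\rangle)$.

All of them are sound, by inspection.

**Definition 2.2.** The *size* of $c:n\to m$ is $n+m$ plus its number of generators. Its *width* is the least $w$ such that $c$ is a composite of permutations and *layers* $g\oplus\mathrm{id}\oplus\dots\oplus\mathrm{id}$, with $g$ a generator and all sources and targets at most $w$.

A layer adds at most one wire, so width never exceeds size.

**Definition 2.3.** A *step* using an equation $\ell=r$ replaces one occurrence of $\ell$ by $r$, or conversely. It is a *bracketing step* if the equation is associativity or commutativity for $\mu$, $\delta$ or their mirror images.

A *derivation* is a sequence of steps using axioms of $\mathbb{IH}_R$. Its *length* is its number of steps, and its *cost* is its number of non-bracketing steps. A *$b$-derivation* may use any sound equation whose sides have size at most $b$.

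We define $D_R^b(N,w)$ as we did $D_R(N,w)$, using $b$-derivations. Every axiom has sides of size at most $8$, so $D_R\ge D_R^b$ for $b\ge8$. As in algebraic complexity, a scalar counts as one generator whatever its value.

## 3 The Cost of Completeness I: Short Derivations

### 3.1 Overview

**Theorem 3.1.** *Equivalent diagrams of size at most $N$ and width at most $w$ are joined by a derivation of cost $O(Nw)$ and length $O(Nw\log2w)$.*

We sweep through a diagram one layer at a time, carrying a basis of the subspace reached so far. A change of basis is expensive. We avoid all such changes by choosing the bases backwards, starting from a final basis that suits both diagrams.

### 3.2 Derived Laws

**Lemma 3.2.** *It suffices to prove Theorem 3.1 for $R=k$.*

*Proof.* For each $s\in k\setminus R$ fix a fraction $s=a/l$. Translate $\langle s\rangle$ to $\langle a\rangle;\langle l\rangle^\circ$, and $\langle s\rangle^\circ$ to the mirror image of this. The translation fixes diagrams over $R$ and preserves bracketing steps. We check that each axiom of $\mathbb{IH}_k$ translates to an equation with a derivation of bounded length in $\mathbb{IH}_R$.

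By (Inv), $\langle l\rangle^\circ$ is a two-sided inverse of $\langle l\rangle$, so it inherits the four laws (Hom). This gives (Hom) for fractions. Two cancellations give (Inv) for fractions.

For a law in (Ring), let $l$ be the product of the denominators occurring in it. Append $\langle l\rangle;\langle l\rangle^\circ$ to both sides. Move $\langle l\rangle$ backwards, cancelling each denominator and combining the scalars. Both sides become $\langle a\rangle;\langle l\rangle^\circ$ for the same $a\in R$.

The mirror laws follow by reflection. The remaining axioms contain no fractions. ∎

From now until §3.5 we work over $k$.

**Lemma 3.3.** *The following equations, where $a\neq0$, have derivations of bounded length.*

- **(D1)** $\delta^\circ=(\delta\oplus\langle-1\rangle);(\mathrm{id}\oplus(\mu;\eta^\circ))$ and $\mu^\circ=(\mathrm{id}\oplus(\varepsilon^\circ;\delta));(\mu\oplus\langle-1\rangle)$.
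- **(D2)** $\langle a\rangle^\circ=\langle a^{-1}\rangle$ and $\langle0\rangle^\circ=\eta^\circ;\varepsilon^\circ$.
- **(D3)** $\varepsilon^\circ;\langle a\rangle=\varepsilon^\circ$ and $\langle a\rangle;\eta^\circ=\eta^\circ$.
- **(D4)** $\eta;\eta^\circ=\mathrm{id}_0=\varepsilon^\circ;\varepsilon$.
- **(D5)** $\varepsilon^\circ;\delta;(\eta^\circ\oplus\mathrm{id})=\eta$.
- **(D6)** $(\mathrm{id}\oplus\varepsilon^\circ);\mu=\varepsilon;\varepsilon^\circ$.

*Proof.* The mirror image of (Cup), with (Inv), gives
$$\delta^\circ;\varepsilon=(\mathrm{id}\oplus\langle-1\rangle);\mu;\eta^\circ.\tag{1}$$
The Frobenius and unit laws give
$$\begin{aligned}\delta^\circ&=(\delta\oplus\mathrm{id});(\mathrm{id}\oplus(\delta^\circ;\varepsilon)),\\ \mu^\circ&=(\mathrm{id}\oplus(\eta;\mu^\circ));(\mu\oplus\mathrm{id}),\\ \mu&=(\mathrm{id}\oplus\mu^\circ);((\mu;\eta^\circ)\oplus\mathrm{id}).\end{aligned}\tag{2}$$
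Substituting (1) and (Cup) into the first two lines gives (D1). Next, (D2) follows from (Inv) and (Ring), and (D3) follows from (D2) and the mirror image of (Hom).

For (D4), start from $\mathrm{id}_0=\eta;\varepsilon$ and compute
$$\eta;\varepsilon=\eta;\delta;\delta^\circ;\varepsilon=\eta;\langle0\rangle;\eta^\circ=\eta;\eta^\circ,\qquad \eta;\varepsilon=\eta;\mu^\circ;\mu;\varepsilon=\varepsilon^\circ;\langle0\rangle;\varepsilon=\varepsilon^\circ;\varepsilon .$$
For (D5), postcompose (Cup) with $\eta^\circ\oplus\langle-1\rangle$.

For (D6), use the third line of (2) and $\varepsilon^\circ;\mu^\circ=\varepsilon^\circ\oplus\varepsilon^\circ$. The left side becomes $\big((\mathrm{id}\oplus\varepsilon^\circ);\mu;\eta^\circ\big)\oplus\varepsilon^\circ$. By the mirror images of (Cup) and (Hom), its first summand is $(\mathrm{id}\oplus\varepsilon^\circ);\delta^\circ;\varepsilon=\varepsilon$. ∎

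### 3.3 Computing with Span Forms

**Definition 3.4.** A *span form* $S(P)$ of a matrix $P$ is a diagram with no inputs and one output for each row, built as follows.

- Column $j$ is a generator $\varepsilon^\circ$ followed by a tree of $\delta$'s. The tree has one leaf for each row, and a spare leaf ending in $\varepsilon$.
- Row $i$ is a tree of $\mu$'s leading to output $i$. It has one leaf for each column, and a spare leaf fed by $\eta$.
- Leaf $i$ of column $j$ is joined to leaf $j$ of row $i$ through $\langle P_{ij}\rangle$.

It denotes the column space of $P$. Two span forms of $P$ differ by bracketing steps, and the order of the columns is immaterial. A zero entry can be removed or inserted at bounded cost, by $\langle0\rangle=\varepsilon;\eta$ and the unit laws.

**Lemma 3.5.** *For matrices with at most $W\geq1$ rows and columns, each of the following rewritings has cost $O(W)$.*

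1. *$S(P)$ followed by a directed layer with matrix $G$ rewrites to $S(GP)$.*
2. *A zero column can be deleted.*
3. *$S(P)\oplus\varepsilon^\circ$ rewrites to $S\begin{pmatrix}P&0\\ \rho&a\end{pmatrix}$, for any row $\rho$ and any $a\ne0$.*
4. *Let $\eta^\circ$ be attached to output $i$ of $S(P)$. If row $i$ is zero, the result rewrites to the span form with row $i$ deleted. If its only nonzero entry is $P_{ij}$, the result rewrites to the span form with row $i$ and column $j$ deleted.*

*Proof.* (1) If the generator is $\delta$, $\varepsilon$ or $\langle a\rangle$, push it backwards through the tree of its row by (Bi) and (Hom). At each entry, $\delta$ duplicates the scalar and joins the column tree, $\varepsilon$ removes the entry, and $\langle a\rangle$ multiplies it.

If the generator is $\eta$, insert a zero entry for each column. If it is $\mu$, rebracket so that, in each column, the two entries being added are siblings in both their trees. Then add them by (Ring), and remove one spare leaf.

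(2) Remove the entries and the spare leaf of the column. What remains is $\varepsilon^\circ;\varepsilon$, which disappears by (D4).

(3) We work from right to left. Remove the zero entries and the spare leaf of the last column. This leaves $\varepsilon^\circ;\langle a\rangle$, which is $\varepsilon^\circ$ by (D3). Rebracket the last row so that this term is added last. By (D6), the output becomes $\varepsilon^\circ$ and the row $\rho$ is discarded. Delete that row by (1).

(4) Remove the zero entries of row $i$. In the first case $\eta;\eta^\circ$ remains, and (D4) applies.

In the second case remove the spare leaf too. By (D3), leaf $i$ of column $j$ now ends in $\eta^\circ$. Rebracket so that this leaf branches off first. By (D5), the rest of the column is fed by $\eta$. Push $\eta$ through its tree and entries, and finish with the unit laws and $\eta;\varepsilon=\mathrm{id}_0$. ∎

### 3.4 Choosing Bases in Advance

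A *flag* in a space $V$ is a chain $0=F_0\subset F_1\subset\dots\subset F_r=V$ with $\dim F_s=s$. A basis is *adapted* to it if each $F_s$ is spanned by a subset of the basis. We identify a basis with the matrix having those columns.

**Proposition 3.6.** *Let $c$ have no inputs and consist of $T$ layers of width at most $W$, with generators that are directed or equal to $\varepsilon^\circ$ or $\eta^\circ$. There is a flag in $[\![c]\!]$ such that, for every adapted basis $P$, the diagram $c$ rewrites to $S(P)$ at cost $O(TW)$.*

*Proof.* We use induction on $T$. The empty diagram is the span form of the empty matrix. Permutations only rename rows.

Suppose that $(F_s)$ is a suitable flag in the subspace $V$ denoted by the first $T-1$ layers. We define a flag in $V'=[\![c]\!]$, omitting repeated subspaces. Given a basis $P'$ adapted to it, we find a basis $P$ adapted to $(F_s)$ such that Lemma 3.5 rewrites $S(P)$ and the last layer to $S(P')$.

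*The last layer is directed, with matrix $G$.* Then $V'=GV$. Take the flag $(GF_s)$.

If $GF_s\ne GF_{s-1}$, exactly one column of $P'$ lies in $GF_s\setminus GF_{s-1}$. Let $v_s\in F_s$ be a preimage of it. If $GF_s=GF_{s-1}$, choose $v_s\in F_s\setminus F_{s-1}$ with $Gv_s=0$.

The vectors $v_s$ form an adapted basis $P$. Since $\dim\ker G\le1$, the matrix $GP$ is $P'$ with at most one extra zero column. Apply parts (1) and (2).

*The last generator is $\varepsilon^\circ$.* Then $V'=V\oplus k$. Take the flag
$$0\subset F_0\oplus k\subset F_1\oplus k\subset\cdots .$$
An adapted basis has the form $\begin{pmatrix}P&0\\ \rho&a\end{pmatrix}$, with $a\ne0$ and $P$ adapted to $(F_s)$. Apply part (3).

*The last generator is $\eta^\circ$, on wire $i$.* Let $H$ be the hyperplane on which coordinate $i$ vanishes. Identify $V'$ with $V\cap H$, and take the flag $(F_s\cap H)$.

If $V\subseteq H$, let $P$ be $P'$ with a zero row $i$. Otherwise let $t$ be least with $F_t\not\subseteq H$, and adjoin also a column $v\in F_t\setminus H$. We have $F_s=F_s\cap H$ for $s<t$, and $F_s=(F_s\cap H)\oplus kv$ for $s\ge t$. So $P$ is adapted, and its row $i$ has one nonzero entry. In both cases apply part (4). ∎

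### 3.5 Completeness

*Proof of Theorem 3.1.* By Lemma 3.2, assume $R=k$. Let $c,d:n\to m$ be equivalent. On each input use
$$\mathrm{id}=(\mathrm{id}\oplus(\varepsilon^\circ;\delta));((\delta^\circ;\varepsilon)\oplus\mathrm{id}),$$
which follows from (Frob) and the unit laws. This turns $c$ and $d$ into equivalent diagrams $\hat c,\hat d:0\to n+m$, placed in the same context. Eliminate $\delta^\circ$, $\mu^\circ$ and $\langle a\rangle^\circ$ from $\hat c$ and $\hat d$ by (D1) and (D2). We have used $O(N)$ steps, and both diagrams have $O(N)$ layers of width at most $W=2w+2$.

Proposition 3.6 gives two flags in the same space. Any two flags have a common adapted basis $P$, by the Bruhat decomposition of the general linear group. Both diagrams rewrite to $S(P)$ at cost $O(Nw)$. This proves the cost bound.

It remains to count bracketing steps. Let $h=\lceil\log_2(W+2)\rceil$. Give the current rows distinct addresses in $\{0,1\}^h$, reserving one for the spare leaf. Do the same for the columns. Between the rewritings of Lemma 3.5, keep each tree in the shape that its addresses induce in the complete binary tree, with unary nodes suppressed.

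A leaf can be moved anywhere in a tree of depth $O(h)$ by $O(h)$ bracketing steps: slide it up to the root and then down. In Lemma 3.5, rebracketing and restoring the prescribed shapes moves a bounded number of leaves in each of $O(W)$ trees. The one exception is the merging of two row trees. These have the same shape, so $O(W)$ uses of
$$(x+y)+(x'+y')=(x+x')+(y+y')$$
merge them. Each layer therefore takes $O(Wh)$ steps.

Finally, the two span forms of $P$ may use different addresses. In each tree, move the leaves one at a time from the old shape to the new, keeping both under a common root. This takes $O(W^2h)$ steps in all. Since $w\le N$, the total length is $O(Nw\log 2w)$. ∎

Every subspace is denoted by a span form with some outputs bent into inputs. The translation of Lemma 3.2 makes this a diagram over $R$. Hence $\mathbb{IH}_R\to\mathsf{SV}_k$ is full, and by Theorem 3.1 it is faithful. This proves part (a) of the Main Theorem.

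## 4 The Cost of Completeness II: Lower Bounds

### 4.1 Overview

**Theorem 4.1.** *Let $R$ have characteristic zero and fix $b\ge8$. The lower bounds in parts (b), (c) and (d) of the Main Theorem hold for $D_R^b$.*

We attach to a diagram a tensor that records the order in which signals meet its scalars. A sound local step changes this tensor by boundedly many elementary tensors. We then exhibit equivalent diagrams whose tensors differ by one of large rank.

In §§4.2–4.3, diagrams and solutions are over a field $K$. We fix $E=K^e$ and an additive map $\partial:K\to E$ satisfying the Leibniz rule $\partial(aa')=a\,\partial a'+a'\,\partial a$.

### 4.2 Solutions and Cosolutions

For assignments $x,y$ of values to the wires of $c$, and a generator $g$ of $c$, put
$$(y,x)_g=\sum_{f\text{ output of }g}y_fx_f-\sum_{f\text{ input of }g}y_fx_f .$$
Define $(y,x)_c$ in the same way from the boundary of $c$. Internal wires cancel, so
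$$\sum_g(y,x)_g=(y,x)_c.\tag{3}$$
Call $y$ a *cosolution* if, at every generator $g$, we have $(y,x)_g=0$ for all $x$ satisfying the relation of $g$.

**Lemma 4.2.** *The boundary values of the cosolutions of $c$ form the annihilator of $[\![c]\!]$ under $(\cdot,\cdot)_c$. In particular, they depend only on $[\![c]\!]$.*

*Proof.* One inclusion follows from (3). For the other, take boundary values $y$ such that the functional $(y,\cdot)_c$ vanishes on all solutions.

The solution space is the intersection of the subspaces $L_g$ cut out by the individual generators. So this functional is a sum of functionals $\beta_g$, with $\beta_g$ vanishing on $L_g$. Each $\beta_g$ involves only the wires at $g$, and so equals $(y^{g},\cdot)_g$ for some values $y^g$ on those wires. Comparing the coefficients of $x_f$ shows that the two ends of each wire $f$ receive the same value. These values form the required cosolution. ∎

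Let $g$ be a scalar with label $a_g$, imposing $x_{f'}=a_gx_f$ on its two wires. Write $x_g=x_f$. Write $y_g=y_{f'}$ if $g=\langle a_g\rangle$, and $y_g=-y_{f'}$ if $g=\langle a_g\rangle^\circ$. From now on, sums over $g$ range over the scalars.

**Lemma 4.3.** *For a solution $x$ and a cosolution $y$ of $c$,*
$$\sum_g y_g\,x_g\,\partial a_g=(y,\partial x)_c .$$

*Proof.* Apply (3) to each component of $\partial x$. A generator that is not a scalar imposes linear equations with integer coefficients. Then $\partial x$ satisfies them too, and the generator contributes zero.

At a scalar, the cosolution condition is $y_f=a_gy_{f'}$. The contribution is therefore $y_g(\partial x_{f'}-a_g\,\partial x_f)=y_gx_g\,\partial a_g$. ∎

### 4.3 A Second-Order Invariant

Suppose $c:n\to m$ denotes the graph of a matrix. A *frame* for $c$ consists of:

- solutions $x^1,\dots,x^n$, where $x^j$ has input values $\mathbf e_j$;
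- cosolutions $y^1,\dots,y^m$, where $y^i$ has output values $\mathbf e_i$.

To a frame we attach the $m\times n$ matrix $\Phi$ with entries
$$\Phi_{ij}=\sum_g y^i_g\;\partial a_g\otimes\partial x^j_g\ \in E\otimes E .$$
We also regard $\Phi$ as a tensor in $K^m\otimes E\otimes E\otimes K^n$. The *crossed rank* of such a tensor is its rank as a matrix with rows indexed by the first and third factors, and columns by the second and fourth. Crossed rank is subadditive, and is at most $1$ on elementary tensors.

Frames need not be unique, but they can be carried along a derivation.

**Proposition 4.4.** *Let $c'$ arise from $c$ by one step using a sound equation $\ell=r$ with sides of size at most $b$. For every frame of $c$ there is a frame of $c'$ such that $\Phi-\Phi'$ is a sum of at most $6b^2$ elementary tensors. Their two middle factors can be chosen to depend only on the equation. For a bracketing step, $\Phi=\Phi'$.*

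*Proof.* Keep all values in the context. By soundness, the restriction of each $x^j$ to $\ell$ can be replaced by a solution of $r$ with the same boundary values. By Lemma 4.2, the same is true of each cosolution $y^i$. This gives a frame of $c'$. We use $x^j,y^i$ for the values on both $\ell$ and $r$.

The scalars of the context cancel in $\Phi-\Phi'$. With $\sigma_g=1$ on $\ell$ and $\sigma_g=-1$ on $r$,
$$(\Phi-\Phi')_{ij}=\sum_{g\in\ell\sqcup r}\sigma_g\,y^i_g\;\partial a_g\otimes\partial x^j_g .$$

Let $Z$ be the space of pairs consisting of a solution of $\ell$ and a solution of $r$ with equal boundary values. Each side has at most $3b/2$ wires, so $\dim Z\le3b$. Fix a basis $(z^\nu)$ of $Z$, and write $x^j=\sum_\nu\beta^j_\nu z^\nu$ on $\ell\sqcup r$. The Leibniz rule gives
$$(\Phi-\Phi')_{ij}=\sum_\nu\Big(\sum_g\sigma_g\,y^i_g\,z^\nu_g\,\partial a_g\Big)\otimes\partial\beta^j_\nu+\sum_{g,\nu}\sigma_g\,y^i_g\,\beta^j_\nu\;\partial a_g\otimes\partial z^\nu_g .$$
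By Lemma 4.3, the sum in parentheses is $(y^i,\partial z^\nu)_\ell-(y^i,\partial z^\nu)_r$. This vanishes because the boundary values agree. Hence
$$\Phi-\Phi'=\sum_{g,\nu}\sigma_g\,(y^i_g)_i\otimes\partial a_g\otimes\partial z^\nu_g\otimes(\beta^j_\nu)_j .$$
There are at most $2b\cdot3b$ terms, and none if the equation has no scalars. ∎

In a directed diagram, a solution is determined by its inputs. A cosolution is determined by its outputs, since each generator acts on it by the transposed matrix. So a directed diagram $c$ has exactly one frame, and we write $\Phi(c)$ for its tensor.

Carrying the frame along a derivation now shows that every $b$-derivation between directed diagrams $c$ and $d$ satisfies
$$\text{cost}\ \ge\ \frac{\text{crossed rank of }\Phi(c)-\Phi(d)}{6b^2}.\tag{4}$$
The intermediate diagrams need not be directed.

In the next lemma, matrix entries are multiplied in the tensor algebra of $E$.

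**Lemma 4.5.** *If $c_1,c_2$ are composable directed diagrams with matrices $M_1,M_2$, then*
$$\Phi(c_1;c_2)=M_2\,\Phi(c_1)+\Phi(c_2)\,M_1+(\partial M_2)(\partial M_1).$$

*Proof.* On $c_1$, the $i$th cosolution of the composite is the combination of the frame cosolutions of $c_1$ with coefficients $(M_2)_{ih}$. This gives the first term.

Let $x^h,y^i$ be the frame of $c_2$. On $c_2$, the $j$th solution of the composite is $\sum_h(M_1)_{hj}x^h$. Applying $\partial$ gives the second term, together with
$$\sum_h\Big(\sum_{g\in c_2}y^i_gx^h_g\,\partial a_g\Big)\otimes\partial(M_1)_{hj}.$$
By Lemma 4.3, the inner sum is $\partial(M_2)_{ih}$. ∎

### 4.4 Products of Matrices

**Definition 4.6.** Let $X$ be a $p\times p$ matrix of indeterminates. A *$(p,q)$-template* is a directed diagram $\Gamma(X):pq\to pq$ such that:

- each scalar is an integer or an integer linear form in the entries of $X$;
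- no directed path passes through two of the linear forms;
- it computes $Y\mapsto\lambda XY$ on $p\times q$ matrices $Y$, for a fixed integer $\lambda\ne0$.

For every matrix $A$ over $K$ we have $\Phi(\Gamma(A))=0$. Indeed, if $\partial a_g\neq0$, then all scalars upstream of $g$ are integers. Thus $x^j_g$ is an integer and $\partial x^j_g=0$.

**Proposition 4.7.** *Let $R$ have characteristic zero. Suppose there is a $(p,q)$-template of size at most $S$ and width at most $w$. Then, for $N\ge2S$,*
$$D_R^b(N,w)\ge\frac{N\,p^3q}{18\,b^2S}.$$

*Proof.* Put $T=\lfloor N/S\rfloor\ge2$, so that $T-1\ge N/(3S)$. For a tuple $A=(A_1,\dots,A_T)$ of $p\times p$ matrices, let
$$c_A=\Gamma(A_1);\cdots;\Gamma(A_T),\qquad d_A=\Gamma(\lambda^{T-1}A_T\cdots A_1).$$
These diagrams are equivalent, with size at most $N$ and width at most $w$. Let $L=D_R^b(N,w)$, which is finite by Theorem 3.1. For every integer tuple $A$, they are joined over $k$ by a $b$-derivation of cost at most $L$.

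*Passing to generic matrices.* All diagrams in such a derivation have size at most $N+bL$. A run of bracketing steps only rearranges the same generators, so it has bounded length once repetitions are removed. We therefore need to consider only finitely many derivations up to the values of their scalars.

For each of these shapes, the requirements on the scalars are first-order. They say that the endpoints are $c_A,d_A$, that each step preserves its context, and that each equation used is sound. So the existence of a $b$-derivation of cost at most $L$ is expressed by a formula $\varphi(A)$ in the language of fields.

This formula holds in $k$ at all integer tuples. Any finite set of nonzero integer polynomials has a common integer non-root. By compactness, some elementary extension $K$ of $k$ contains a tuple $A$ that satisfies $\varphi$ and whose entries are algebraically independent over $\mathbb Q$.

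In characteristic zero, the partial derivatives with respect to these entries extend to $K$. We obtain $\partial:K\to E=E_1\oplus\dots\oplus E_T$, where the vectors $\partial(A_t)_{ij}$ form a basis of $E_t$.

*Computing the crossed rank.* Let $M_t=\lambda A_t\otimes I_q$ be the matrix of $\Gamma(A_t)$. It is invertible. We have $\Phi(d_A)=0$, and Lemma 4.5 gives
$$\Phi(c_A)=\sum_{s<t}M_T\cdots M_{t+1}\,(\partial M_t)\,M_{t-1}\cdots M_{s+1}\,(\partial M_s)\,M_{s-1}\cdots M_1 .$$
The $(s,t)$ summand has its second factor in $E_t$ and its third in $E_s$. Split the rows of the crossed matrix according to $s\in\{1,\dots,T-1\}$, and its columns according to $t\in\{2,\dots,T\}$. The matrix is block triangular, with diagonal blocks given by $t=s+1$.

Up to invertible changes of basis in the two outer factors, such a block comes from
$$\sum_{i,h,j\le p}\ \sum_{u\le q}\ \mathbf e_{iu}\otimes\partial(A_{s+1})_{ih}\otimes\partial(A_s)_{hj}\otimes\mathbf e_{ju}.$$
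Its row index determines $(i,h,j,u)$, and so does its column index. The block is thus a permutation matrix of size $p^3q$.

The crossed rank is at least $(T-1)p^3q$. By (4), $L\ge(T-1)p^3q/(6b^2)$. ∎

### 4.5 Wide Diagrams

To reach widths above $\sqrt N$ we need smaller templates. For $0<\kappa\le1$, let $\omega(\kappa)$ be the infimum of the numbers $\tau$ such that multiplying a $p\times p$ matrix by a $p\times\lceil p^\kappa\rceil$ matrix has bilinear rank $O(p^\tau)$ over $\mathbb Q$. Thus $\omega(\kappa)\ge2$ and $\omega(1)=\omega$.

We use the bound of Uznański [15], which is stated for every field in [1, Theorem 1.2]:
$$\omega(\kappa)\le1+\kappa+\frac1{4\kappa}\qquad\left(\tfrac12\le\kappa\le1\right).\tag{5}$$
In particular, $\omega(1/2)=2$ and $\omega(3/4)\le25/12$.

**Lemma 4.8.** *Fix $0<\kappa\le1$ and $\gamma>0$. For every sufficiently large real $\xi$ there is a $(p,q)$-template with*
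$$\text{size}\le\xi^{\omega(\kappa)},\qquad\text{width}\le\xi^{1+\kappa},\qquad p^3q\ge\xi^{3+\kappa-\gamma}.$$
*If $\kappa=1$, we may take $q=p$.*

*Proof.* Fix $0<\zeta<\min(\gamma,1)/9$. Choose $p_0$ large and put $q_0=\lceil p_0^\kappa\rceil\le p_0^{\kappa+\zeta}$. Clearing denominators in a bilinear algorithm gives
$$\lambda_0XY=\sum_{\rho=1}^{r}f_\rho(X)\,g_\rho(Y)\,C_\rho,\qquad r\le p_0^{\omega(\kappa)+\zeta},$$
with integer linear forms $f_\rho,g_\rho$, integer matrices $C_\rho$ and an integer $\lambda_0\ne0$. Adding zero terms if necessary, we may assume $r>p_0q_0$. The identity also holds for block matrices.

We build a $(p_0^h,q_0^h)$-template $\Gamma_h$ recursively, starting from a single scalar $\Gamma_0$. Keep the input $Y$ alongside an accumulator of the same shape, initially zero. For each $\rho$ in turn:

1. compute the block $g_\rho(Y)$ using integer scalars;
2. pass it through $\Gamma_{h-1}(f_\rho(X))$;
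3. add to the accumulator the integer multiples prescribed by $C_\rho$, and discard the block.

Finally discard $Y$. A directed path enters at most one copy of $\Gamma_{h-1}$, so $\Gamma_h$ is a template, with $\lambda=\lambda_0^h$. Its size and width satisfy
$$S_h\le rS_{h-1}+O((p_0q_0)^h),\qquad W_h\le W_{h-1}+O((p_0q_0)^h).$$
For $p=p_0^h$ and $q=q_0^h$, this gives $S_h=O(p^{\omega(\kappa)+\zeta})$ and $W_h=O(p^{1+\kappa+\zeta})$. Also $p^3q\ge p^{3+\kappa}$. Taking $p$ to be the largest power of $p_0$ not exceeding $\xi^{1-2\zeta}$ gives the three inequalities. ∎

*Proof of Theorem 4.1.* A single scalar is a $(1,1)$-template of size $3$ and width $1$. Proposition 4.7 then gives $D_R^b(N,w)=\Omega(N)$. So we may assume that $w$ exceeds any fixed constant.

For (b), take $p=\lfloor w/4\rfloor$. Keep $p$ inputs alongside $p$ accumulators. For each $(i,j)$, copy input $j$, multiply the copy by $X_{ij}$ and add it to accumulator $i$. Then discard the inputs. This is a $(p,1)$-template of width at most $2p+1\le w$ and size at most $S=7p^2$. If $w\le\sqrt N$, then $N\ge2S$. Proposition 4.7 gives
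$$D_R^b(N,w)\ge\frac{Np}{126\,b^2}=\Omega(Nw).$$

For the other parts, Lemma 4.8 and Proposition 4.7 give
$$D_R^b(N,w)=\Omega\big(N\,\xi^{\,3+\kappa-\omega(\kappa)-\gamma}\big)\quad\text{if }\ \xi^{1+\kappa}\le w\ \text{ and }\ 2\xi^{\omega(\kappa)}\le N.\tag{6}$$
Suppose that $\omega(\kappa)=2$ and $w\le N^{(1+\kappa)/2}$. Then $\xi=\frac12w^{1/(1+\kappa)}$ satisfies both conditions, and (6) gives $\Omega(Nw^{1-\gamma})$. Taking $\kappa=1/2$ proves the first claim of (c). Taking $\kappa=1$ proves (d).

Finally take $w=N$, $\kappa=3/4$ and $\xi=(N/2)^{12/25}$. By (5), both conditions hold, and (6) gives $\Omega(N\xi^{5/3-\gamma})=\Omega(N^{9/5-\gamma})$. ∎

This completes the proof of the Main Theorem. Only part (c) uses (5). With the earlier bound $\omega(0.32)=2$ of [16], the same argument gives the first claim of (c) for $w\le N^{0.66}$.

### 4.6 Reusing Derived Equations

A derivation pays each time it uses an equation. A proof with lemmas can be shorter, but it unfolds into a derivation using the same set of axiom instances. The invariant also bounds the size of that set.

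**Proposition 4.9.** *Let $R=\mathbb R$, and fix $b\geq 8$ and $\gamma>0$. For large $N$ there are equivalent diagrams of size at most $N$ such that every $b$-derivation between them uses $\Omega(N^{4/\omega-\gamma})$ different equations.*

*Proof.* Apply Lemma 4.8 with $\kappa=1$ and $\xi=(N/2)^{1/\omega}$, obtaining a $(p,p)$-template $\Gamma$. Choose matrices $A,B$ whose entries are jointly algebraically independent over $\mathbb Q$. Let $\partial$ extend the corresponding partial derivatives.

Permuting the ports of $\Gamma(B)$ gives a diagram $\Gamma'(B)$ with matrix $\lambda I_p\otimes B$. The diagrams $c=\Gamma(A);\Gamma'(B)$ and $d=\Gamma'(B);\Gamma(A)$ are equivalent. By Lemma 4.5, the entries of $\Phi(c)-\Phi(d)$ are the $p^4$ linearly independent vectors
$$\lambda^2(\partial B_{uv}\otimes\partial A_{ij}-\partial A_{ij}\otimes\partial B_{uv}).$$
By Proposition 4.4, all uses of one equation change these entries within a single subspace of $E\otimes E$ of dimension at most $6b^2$. So at least $p^4/(6b^2)=\Omega(N^{4/\omega-\gamma})$ equations are needed. ∎

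By (5), the exponent $4/\omega$ is at least $16/9$.

## 5 Conclusions and Future Directions

Completeness of $\mathbb{IH}_R$ holds at cost size times width over every integral domain. In characteristic zero, no sound system of bounded local rules improves that order for $w\le\sqrt N$, or its exponent for $w\le N^{3/4}$.

Three questions remain open.

1. Is $D_R(N,N)=N^{2-o(1)}$ unconditionally in characteristic zero? We have proved this only under the hypothesis $\omega=2$. The unconditional exponent lies between $9/5$ and $2$.
2. What is the true cost over finite fields, and over $\mathbb F_p[x]$? The upper bound applies. The lower bound needs partial derivatives to extend to the field containing all scalars of a derivation, and this can fail in positive characteristic.
3. Is the logarithmic factor necessary when bracketing steps are counted?
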